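# A nonperturbative bound on the upper critical dimension of spin glasses in a field from an exact inequality at zero temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** The zero-temperature spin-glass transition in a field is studied in finite dimension without any expansion. On every finite graph we prove that a weighted density of triply degenerate ground states is at most the square of the weighted density of doubly degenerate ones. The proof rests on gauge symmetry and on the log-concavity of the disorder. The inequality gives an absolute bound on a renormalized coupling which, at leading order in the $M$-layer expansion around the Bethe lattice, grows as $\xi^{8-D}/M$. Under explicit scaling bounds it also gives the hyperscaling inequality $2D_f+\theta\le D+2-\eta$. It follows that Bethe-lattice scaling is impossible for $D<8$. The bound $D_{\rm U}\ge8$ on the upper critical dimension, so far a perturbative prediction at large $M$, thus becomes a theorem that holds on the hypercubic lattice itself. The results cover Gaussian fields whose mean does not exceed their standard deviation.

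---

Spin glasses (SG) in a field are well understood only in mean-field (MF) theory. The fully connected model orders below the de Almeida–Thouless line [1], and the field theory built around it has upper critical dimension six, with no stable one-loop fixed point below six [2]. That model is ordered at $T=0$ in every field. On the Bethe lattice (BL) there is instead a finite critical field at $T=0$ [3], and the $M$-layer construction [4] produces a loop expansion around it in powers of $1/M$.

Angelini, Lucibello, Parisi, Perrupato, Ricci-Tersenghi and Rizzo [5] found that the first correction in this expansion diverges for $D\le8$, and concluded from the Ginzburg criterion that $D_{\rm U}\ge8$. Angelini, Palazzi, Parisi and Rizzo [6] then identified the critical objects as clusters that flip at zero energy cost. Assuming scaling laws for these clusters, they obtained the exponents to first order in $8-D$. The corresponding calculation for long-range chains is in Ref. [7].

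All these results are perturbative. They start from an Ansatz for the effective couplings on a tree, and they reach the physical lattice, $M=1$, only through universality. They leave open whether the BL exponents could survive in six or seven dimensions for some choice of the microscopic parameters. For ferromagnets and percolation, questions of this kind are addressed by exact inequalities: the absolute bound on the coupling constant of Glimm and Jaffe [8], and the hyperscaling inequalities of Chayes and Chayes and of Tasaki [9]. Their proofs use correlation inequalities that frustrated systems lack. Rigorous work on SG ground states has studied critical droplets and chaos [10], but to our knowledge it gives no such bound on $D_{\rm U}$.

In this paper we find an inequality that plays the same role for the SG in a field, and we use it to prove $D_{\rm U}\ge8$. Complete proofs are in the Supplemental Material (SM).

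We consider the Hamiltonian
$$
\mathcal H(\sigma)=-\sum_{(xy)}J_{xy}\sigma_x\sigma_y-\sum_{x\in V}h_x\sigma_x,\qquad\sigma_x=\pm1, \tag{1}
$$
on an arbitrary finite graph with vertex set $V$. All couplings and fields are independent. Each coupling has an even, continuous, log-concave density, for instance a centered Gaussian whose variance may depend on the edge. The fields are Gaussian with mean $H$ and variance $\Delta^2>0$, with $|H|\le\Delta$. If the graph is itself random, as in the $M$-layer construction, our statements apply to each realization, and averages are over couplings and fields only.

Let $E_S\ge0$ be the energy needed to flip the set $S$ in the ground state (GS). For distinct nonempty connected sets define
$$
n(S)=\lim_{u\downarrow0}\frac{\mathbb P(E_S<u)}{u},\qquad 
n(S,B)=\lim_{u\downarrow0}\frac{\mathbb P(E_S<u,\ E_B<u)}{u^2}. \tag{2}
$$
We call a set of zero energy a *soft droplet*. The zero-energy correlation functions of Ref. [6] are
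$$
P_q(x_1,\dots,x_q)=\sum_{S\ni x_1,\dots,x_q}n(S).
$$

A *triple point* is an unordered triple $T=\{S_1,S_2,S_3\}$ of nonempty connected sets with $S_3=S_1\triangle S_2$. It describes three degenerate GSs whose pairwise differences are the three *sides* $S_i$. The density $n(S_i,S_j)$ is the same for all three pairs of sides (SM), and we call it $n(T)$.

**Theorem 1.** *Assign any weights $w_S\ge0$ to the nonempty connected sets. For a triple point write $w_i=w_{S_i}$ and*
$$
\mathcal Q(T)=2(w_1w_2+w_2w_3+w_3w_1)-w_1^2-w_2^2-w_3^2 .
$$
*Then*
$$
\sum_Tn(T)\,\mathcal Q(T)\le\Big(\sum_Sn(S)\,w_S\Big)^2. \tag{3}
$$

By gauge symmetry [11], the disorder seen from the GS has a log-concave law on a convex cone. Prékopa's theorem [12] then shows that the probability that $E_S\ge t\,w_S$ for all connected $S$ is log-concave in $t$, and Eq. (3) follows at order $t^2$. The mechanism is that of Minkowski's quadratic inequality for convex bodies [13], and the outcome resembles Minami's estimate for random operators [14]. Log-concavity of the disorder given a spin configuration has also been used recently at positive temperature [15].

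The form $\mathcal Q$ factorizes as in Heron's formula. With $d_i=\sqrt{w_i}$,
$$
\mathcal Q=(d_1+d_2+d_3)(d_1+d_2-d_3)(d_1-d_2+d_3)(-d_1+d_2+d_3).
$$
Take a region $\Lambda\subset V$, a number $m>0$, and $w_S=\min\{|S\cap\Lambda|,m\}^2$. The $d_i$ obey the triangle inequalities, so $\mathcal Q\ge0$ for every triple point. Moreover $\mathcal Q=3m^4$ if each side has at least $m$ spins in $\Lambda$. Let $\mathcal N(\Lambda,m)$ be the sum of $n(T)$ over these large triple points. Since $w_S\le|S\cap\Lambda|^2$, Theorem 1 gives
$$
g\equiv\frac{3m^4\,\mathcal N(\Lambda,m)}{X^2}\le1,\qquad X\equiv\sum_{x,y\in\Lambda}P_2(x,y). \tag{4}
$$
This holds in every dimension, for every $M$, and at any distance from criticality.

A rough estimate, not used in the proofs, shows that $g$ is the Ginzburg parameter of Ref. [5]. On a tree, a triple point consists of two avalanches joined by one bond. Each exceeds size $m$ with probability of order $m^{-1/2}$, up to the cutoff $m\sim\xi^4$. In a box of side $\xi$ this gives $\mathcal N\sim M\xi^{D-4}$ and $X\sim M\xi^{D+2}$, so $g\sim\xi^{8-D}/M$. For $D<8$ this growth must stop.

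We now state the consequence for the observables used in Refs. [5,6]. The *avalanche* $\mathcal A_x$ is the set of spins that flip when $\sigma_x$ is forced against its GS value, so $\mathbb P(y\in\mathcal A_x)$ is the response function of Ref. [5]. The *effective coupling* $J^{\rm eff}_{xy}$ is minus the coefficient of $\sigma_x\sigma_y$ in the energy minimized over all other spins.

Consider a sequence of finite systems labeled by a length $r\to\infty$, with $\Delta$ in a fixed compact subset of $(0,\infty)$. Each system contains a region $\Lambda$ whose spins sit on a cube of side $r$ in $\mathbb Z^D$, at most $M$ per site, with $M$ fixed. Let $\Lambda_\ell(x)$ be the set of spins of $\Lambda$ within sup-distance $\ell$ of $x$. Nothing is assumed about the range of the edges or about the system outside $\Lambda$. The case of interest is an approach to the critical point with $r\le\xi$.

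We write $\lesssim$ for inequalities that hold up to factors $r^{o(1)}$, uniformly in $1\le\ell\le r$ and $\varepsilon>0$. Logarithmic corrections are therefore allowed. We say that the sequence *scales* with positive exponents $(D_f,a,\theta,p_1,p_2)$ if
$$
r^{-D}\sum_{x\in\Lambda}\mathbb E\,|\mathcal A_x\cap\Lambda_\ell(x)|^k\lesssim\ell^{kD_f}\quad\text{for each }k\ge1, \tag{5}
$$
$$
r^{-D}\sum_{x\in\Lambda}\ \sum_{y\in\Lambda_\ell(x)\setminus x}\mathbb E\big[|J^{\rm eff}_{xy}|;\,|J^{\rm eff}_{xy}|\le\varepsilon\big]\lesssim\ell^{a}\min\{1,(\varepsilon\ell^\theta)^{p_1}\}, \tag{6}
$$
$$
r^{-D}\sum_{x\ne y\in\Lambda}\mathbb E\big[|J^{\rm eff}_{xy}|;\,|J^{\rm eff}_{xy}|>\varepsilon\big]\lesssim r^{a}(\varepsilon r^\theta)^{-p_2}, \tag{7}
$$
$$
r^{-D}\sum_{x,z\in\Lambda}\ \sum_{y\in\Lambda_\ell(x)}P_3(x,y,z)\gtrsim\ell^{D_f}r^{a}. \tag{8}
$$
Equations (5) and (8) say that droplets have fractal dimension $D_f$. Equations (6) and (7) say that the susceptibility grows as $\ell^a$, with $a=2-\eta$, and that nonzero effective couplings at distance $\ell$ are of order $\ell^{-\theta}$. The sign convention for $\theta$ is that of Ref. [6]. The exponents $p_1$ and $p_2$ control the two tails of the coupling distribution.

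**Theorem 2.** *If a sequence of systems scales and $a+p_1\theta>D_f$, then*
$$
2D_f+\theta\le D+a. \tag{9}
$$

By *Bethe scaling* we mean Eqs. (5)–(8) with $D_f=4$, $a=\theta=2$, some $p_1>1$ and some $p_2>0$. The leading-order formulas of Refs. [5,6] satisfy these bounds for all $D>4$, and for $D\le4$ they fail for an elementary reason (SM). With the Bethe values the condition of Theorem 2 holds, and Eq. (9) reads $10\le D+2$.

**Corollary.** *Bethe scaling is impossible for $D<8$, for every $M\ge1$ and every choice of the parameters of model (1). In this sense $D_{\rm U}\ge8$.*

The bound is quantitative. Equation (9) can be written
$$
2(4-D_f)+(2-\theta)-\eta\ge8-D,
$$
so under the hypotheses of Theorem 2 at least one of $4-D_f$, $2-\theta$ and $-\eta$ is as large as $(8-D)/4$. Equality in Eq. (9) is the hyperscaling law that Ref. [6] obtains from a scaling assumption. Theorem 2 proves one half of that law, and it is sharp if that assumption is correct.

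The proofs never use the range of the interactions. For diluted chains with edge probability decaying as $|x-y|^{-\rho}$, the Bethe values are $a=\theta=\rho-1$ and $D_f=2(\rho-1)$ [6,7]. Theorem 2 with $D=1$ excludes these values, with $p_1>1$, for $\rho>5/4$. This is the threshold found perturbatively.

Let us state the limits of these results. Like other exponent inequalities, Theorem 2 does not prove that a transition exists. It does not say which exponent departs from its MF value, and it does not establish MF behavior for $D>8$. A strictly uniform field and bimodal couplings are not covered, because their laws after a gauge transformation are not log-concave. The field distribution is not expected to change the universality class [5], but we do not prove this.

A final remark concerns simulations. Equation (4) applies to a random regular graph of $N$ spins with $\Lambda=V$. At distance $\tau$ from the critical point, the tree estimates above give $g\sim1/(N\tau^4)$. They must therefore fail by the time $\tau$ reaches order $N^{-1/4}$, which can be tested without simulating a high-dimensional lattice.

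---

# Supplemental Material for "A nonperturbative bound on the upper critical dimension of spin glasses in a field from an exact inequality at zero temperature"

## I. The disorder seen from the ground state

In this section we fix the gauge and describe which sets can be soft at the same time.

Multiplying the spins by independent random signs changes none of $E_S$, $\mathcal A_x$ and $|J^{\rm eff}_{xy}|$. We may therefore take the fields to have the symmetrized density
$$
\varphi(h)=e^{-v(h)}=\frac{e^{-(h^2+H^2)/2\Delta^2}}{\sqrt{2\pi}\,\Delta}\cosh\frac{Hh}{\Delta^2}.
$$
Since $|H|\le\Delta$, we have $0\le v''\le\Delta^{-2}$. Thus $\varphi$ is even and log-concave, and $|v'(h)|\le|h|/\Delta^2$.

The GS $\sigma^\star$ is almost surely unique. Put $b_{xy}=J_{xy}\sigma^\star_x\sigma^\star_y$ and $b_x=h_x\sigma^\star_x$. The excitation energies are linear forms in $b$:
$$
E_S(b)=2\sum_{e\in\partial S}b_e+2\sum_{x\in S}b_x, \tag{S1}
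$$
where $\partial S$ is the set of edges with exactly one end in $S$. All densities are even, so each of the $2^{|V|}$ possible GSs contributes equally to the law of $b$. That law has density $\Phi\,\mathbf 1_\Omega$, where $\Phi$ is $2^{|V|}$ times the product density of the disorder and
$$
\Omega=\{b:\ E_S(b)\ge0\text{ for all }S\}.
$$
The function $\Phi$ is continuous and log-concave, and it decays at least exponentially.

Call two sets *separated* if they are disjoint and no edge joins them. Energies of separated sets add. Hence $\Omega$ is already defined by the constraints with $S\in\mathcal C$, the family of nonempty connected sets.

For arbitrary distinct nonempty sets we put
$$
n(S)=\int\delta(E_S)\,\mathbf 1_\Omega\,\Phi\,db,\qquad n(S,B)=\int\delta(E_S)\,\delta(E_B)\,\mathbf 1_\Omega\,\Phi\,db. \tag{S2}
$$
For connected sets this agrees with Eq. (2), as Sec. II shows.

**Lemma 1.** *If $A,B,C$ are distinct nonempty sets and $E_A,E_B,E_C$ are linearly dependent, then two of the sets are separated and the third is their union. In particular, the energies of three distinct connected sets are linearly independent.*

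*Proof.* On the field coordinates the linear relation is one among the indicator functions of the three sets. No two of these are proportional, and all are nonnegative. After relabeling, the relation is therefore $E_C=c_1E_A+c_2E_B$ with $c_1,c_2>0$, and $C=A\cup B$.

Some point lies in only one of $A$ and $B$, say in $A$, so $c_1=1$. A point of $A\cap B$ would then give $1=1+c_2$. Hence $A\cap B=\emptyset$ and $c_2=1$. An edge joining $A$ to $B$ would lie in $\partial A$ and $\partial B$ but not in $\partial C$, which violates the relation. ∎

Let $R_S$ reverse the signs of the coordinates $b_x$ for $x\in S$ and $b_e$ for $e\in\partial S$. This map preserves $\Phi$ and Lebesgue measure, and
$$
E_A(R_Sb)=E_{A\triangle S}(b)-E_S(b). \tag{S3}
$$
In particular it maps $\Omega\cap\{E_S=0\}$ onto itself.

**Lemma 2.** *For distinct nonempty sets, $n(S,B)=n(S,S\triangle B)$. If $S,B\in\mathcal C$ are not separated and $n(S,B)>0$, then $S\triangle B\in\mathcal C$.*

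*Proof.* Put $C=S\triangle B$. Under $R_S$ the pair $(E_S,E_C)$ becomes $(-E_S,E_B-E_S)$, a linear change with Jacobian of modulus one. This gives the first claim.

Suppose that $n(S,C)=n(S,B)>0$ and that $C=C_1\cup C_2$, with $C_1,C_2$ nonempty and separated. On $\Omega\cap\{E_S=E_C=0\}$ we have $E_{C_1}=0$. This set has positive measure in the subspace $\{E_S=E_C=0\}$, so $E_{C_1}$ is a linear combination of $E_S$ and $E_C$.

Either $S=C_1$, or Lemma 1 applies to $S,C_1,C$. In the second case the union cannot be $S$, which is connected, or $C_1$, which is a proper subset of $C$. It is therefore $C$, and $S=C_2$. In both cases $\{S,B\}=\{C_1,C_2\}$, so $S$ and $B$ are separated. ∎

Thus $n(T)$ is well defined. Every pair of distinct connected sets with $n(S,B)>0$ is either separated or consists of two sides of a unique triple point.

## II. Proof of the inequality for triple points

Throughout this section the graph is fixed. For $t\ge0$ let
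$$
F(t)=\mathbb P\big(E_S\ge t\,w_S\text{ for all }S\in\mathcal C\big).
$$
Prékopa's theorem [12] states that integrating a log-concave function over some of its variables gives a log-concave function of the others. The constraints above define a convex set of pairs $(t,b)$, so $F$ is log-concave, with $F(0)=1$.

We now expand $F$ to second order. By Lemma 1, the energies of three distinct connected sets have a bounded joint density. The Bonferroni inequalities then give
$$
F(t)=1-\sum_S\mathbb P(E_S<tw_S)+\frac12\sum_{S\ne B}\mathbb P(E_S<tw_S,\ E_B<tw_B)+O(t^3), \tag{S4}
$$
where the last sum is over ordered pairs in $\mathcal C$.

*Pair terms.* By Lemma 1, every other $E_C$ with $C\in\mathcal C$ is nonzero almost everywhere on $\{E_S=E_B=0\}$. By dominated convergence, the joint density of $(E_S,E_B)$ at $(u,u')$ tends to $n(S,B)$ as $u,u'\downarrow0$. Hence
$$
\mathbb P(E_S<tw_S,\ E_B<tw_B)=t^2w_Sw_B\,n(S,B)+o(t^2). \tag{S5}
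$$

*Single terms.* Choose a site $x_S\in S$, and let $\mathbf e$ be the unit vector along the coordinate $b_{x_S}$. After a translation by $u\mathbf e/2$, the density of $E_S$ at $u>0$ is
$$
f_S(u)=\int\delta(E_S)\prod_{B\in\mathcal C\setminus\{S\}}\mathbf 1\{E_B\ge-u\,\mathbf 1_{x_S\in B}\}\ \Phi(b+u\mathbf e/2)\,db.
$$
We split the integral according to whether $b\in\Omega$.

The part with $b\in\Omega$ equals
$$
n(S)+\frac u2\int\delta(E_S)\,\mathbf 1_\Omega\,\partial_{\mathbf e}\Phi\,db+o(u).
$$
To justify the expansion, use the delta function to eliminate $b_{x_S}$ and note that $\varphi'$ is bounded and continuous. The integral vanishes, because $R_S$ preserves its domain and reverses the sign of $\partial_{\mathbf e}\Phi$.

In the part with $b\notin\Omega$, some connected $B\ne S$ containing $x_S$ has $-u\le E_B<0$. By Lemma 1, the region where this happens for two such sets contributes $O(u^2)$. Each single set contributes $u\,n(S,B)+o(u)$, by the argument used for Eq. (S5). Therefore
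$$
f_S(u)=n(S)+u\sum_{B\ne S}\mathbf 1_{x_S\in B}\,n(S,B)+o(u). \tag{S6}
$$

Inserting Eqs. (S5) and (S6) in Eq. (S4), we obtain $F(t)=1-Z_1t+\frac12Z_2t^2+o(t^2)$, with
$$
Z_1=\sum_Sn(S)\,w_S,\qquad Z_2=\sum_{S\ne B}n(S,B)\big(w_Sw_B-\mathbf 1_{x_S\in B}\,w_S^2\big).
$$
Log-concavity gives $F(t)\le e^{-Z_1t}$, and so $Z_2\le Z_1^2$.

It remains to evaluate $Z_2$. Separated pairs have $x_S\notin B$ and give nonnegative terms. By Lemma 2, all other nonzero terms fall into groups of six ordered pairs, one group for each triple point, with common density $n(T)$. Each site of one side of $T$ belongs to exactly one of the other two sides. The six terms therefore add up to
$$
n(T)\Big(2\sum_{i<j}w_iw_j-\sum_iw_i^2\Big)=n(T)\,\mathcal Q(T).
$$
Hence $\sum_Tn(T)\mathcal Q(T)\le Z_2\le Z_1^2$, which is Theorem 1. ∎

## III. Soft droplets, avalanches and effective couplings

In this section we relate the observables in Eqs. (5)–(8) to triple points. A *soft configuration* is a pair $(S,b)$ with $S\in\mathcal C$, $b\in\Omega$ and $E_S(b)=0$. On these configurations we use the finite measure
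$$
\langle f\rangle=\sum_{S\in\mathcal C}\int\delta(E_S)\,\mathbf 1_\Omega\,f(S,b)\,\Phi\,db .
$$
Writing $U=S\cap\Lambda$, we have $P_q=\langle\mathbf 1_{x_1,\dots,x_q\in S}\rangle$ and $X=\langle|U|^2\rangle$.

**Lemma 3.** *For $x\ne y$, $t>0$ and any nonnegative function $f$,*
$$
\langle\mathbf 1_{x\in S}f(S)\rangle\le\varphi(0)\,\mathbb E f(\mathcal A_x),\qquad\langle\mathbf 1_{x\in S}\mathbf 1_{|b_x|>t}\rangle\le\varphi(t), \tag{S7}
$$
$$
\langle\mathbf 1_{x,y\in S}\,f(|J^{\rm eff}_{xy}|)\rangle\le2\varphi(0)^2\,\mathbb E\big[|J^{\rm eff}_{xy}|\,f(|J^{\rm eff}_{xy}|)\big]. \tag{S8}
$$

*Proof.* Undo the gauge fixing, so that the factor $2^{|V|}$ becomes a sum over the GS, and integrate first over $h_x$. The two GSs constrained to $\sigma_x=\pm1$ are almost surely unique and do not depend on $h_x$. They differ on $\mathcal A_x$. Their energies differ by $2(h_x+\hat h_x)$, where the cavity field $\hat h_x$ does not depend on $h_x$.

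A soft droplet containing $x$ can thus occur only at $h_x=-\hat h_x$, and it equals $\mathcal A_x$. Each of the two degenerate states receives weight $\varphi(\hat h_x)/2$ from the delta function. Since $\varphi$ is even and nonincreasing in $|h|$, Eq. (S7) follows.

The energy minimized over all spins other than $x$ and $y$ is, up to a constant,
$$
-(h_x+u_x)\sigma_x-(h_y+u_y)\sigma_y-J^{\rm eff}_{xy}\sigma_x\sigma_y,
$$
where $u_x$, $u_y$ and $J^{\rm eff}_{xy}$ do not depend on $h_x$ or $h_y$. As in Ref. [5], $y\in\mathcal A_x$ exactly when $|h_y+u_y|<|J^{\rm eff}_{xy}|$. Integrating this condition over $h_y$ gives at most $2\varphi(0)|J^{\rm eff}_{xy}|$, which proves Eq. (S8). ∎

In a soft configuration, for distinct $x,y\in S$, define
$$
e(x,y)=\min\{E_B:\ x\in B,\ y\notin B\},
$$
and put $e(x,x)=\infty$. The four constrained minima for the two spins are $0$, $0$, $e(x,y)$ and $e(y,x)$. Hence
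$$
e(x,y)+e(y,x)=4|J^{\rm eff}_{xy}|. \tag{S9}
$$

Fix $\varepsilon,m>0$. For $x\in U$ let
$$
O(x)=\{z\in U:e(x,z)>\varepsilon\},\qquad I(x)=\{z\in U:e(z,x)>\varepsilon\}.
$$
An excitation of energy at most $\varepsilon$ that flips $x$ also flips all of $O(x)$. One that does not flip $x$ flips no spin of $I(x)$. Let $\Gamma$ be the set of $x\in U$ with $|O(x)|\ge m$ and $|I(x)|\ge m$. Let $N_{\rm cut}$ be the number of ordered pairs $(x,y)\in\Gamma^2$ with $e(x,y)\le\varepsilon$.

**Lemma 4.** *Let $0<\varepsilon\le\Delta$. Let $\mathcal R$ be a set of soft configurations on which $|U|\le s$ and $|b_x|\le\Delta^2/\varepsilon$ for all $x\in U$. Then*
$$
\langle\mathbf 1_{\mathcal R}N_{\rm cut}\rangle\le\frac{2\varepsilon s^2X^2}{m^4}. \tag{S10}
$$

*Proof.* Take a pair $(x,y)$ counted by $N_{\rm cut}$, and a set $B$ attaining $e(x,y)$. Replacing $B$ by its component containing $x$, we may assume that it is connected. It contains $O(x)$ and avoids $I(y)$, so
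$$
|U\cap B|\ge m,\qquad|U\setminus B|\ge m. \tag{S11}
$$

Fix $S,B,x,y$ and the value $u=E_B\in[0,\varepsilon]$. Translate two fields:
$$
b'_x=b_x-u/2,\qquad b'_y=b_y+u/2 .
$$
This changes each $E_A$ by $-u(\mathbf 1_{x\in A}-\mathbf 1_{y\in A})$. The only energies that decrease are those of sets containing $x$ but not $y$, and these were at least $u$. Hence $b'\in\Omega$ and $E_S(b')=E_B(b')=0$. The bounds on $v'$ and $v''$ give
$$
\frac{\Phi(b)}{\Phi(b')}\le\exp\Big(\frac{u(|b_x|+|b_y|)}{2\Delta^2}+\frac{u^2}{4\Delta^2}\Big)\le e^{5/4}<4 .
$$
After integration over $u$, the contribution of given $S,B,x,y$ is at most $4\varepsilon\,n(S,B)$.

For given $S$ and $B$ there are at most $|U\cap B|\,|U\setminus B|\le s^2/4$ pairs $(x,y)$. The two sets intersect, so by Lemma 2 they are sides of a triple point whenever $n(S,B)>0$. By Eq. (S11), each of its three sides has at least $m$ spins in $\Lambda$. A triple point arises from at most six ordered pairs $(S,B)$. Therefore
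$$
\langle\mathbf 1_{\mathcal R}N_{\rm cut}\rangle\le6\varepsilon s^2\,\mathcal N(\Lambda,m),
$$
and Eq. (4) completes the proof. ∎

## IV. Proof of the hyperscaling inequality

We will show that $\Gamma$ is large and that most of its pairs are counted by $N_{\rm cut}$. Lemma 4 then gives the result.

Put $\omega=a+p_1\theta-D_f>0$ and fix $\delta\in(0,1)$. Choose first $\kappa>0$ and then $\zeta>0$ so that
$$
\kappa<\min\{\theta,\ \delta,\ \delta\omega/(2p_1)\},\qquad\zeta<\min\{\delta,\ \delta\omega/2,\ p_2\kappa/2,\ a/2\}.
$$
Define
$$
\ell=\lceil r^{1-\delta}\rceil,\quad\varepsilon=r^{\kappa-\theta},\quad m=\ell^{D_f}r^{-\zeta},\quad s=r^{D_f+\zeta},\quad s'=\ell^{D_f}r^{\zeta},\quad Y=r^{D+a}.
$$
The diagonal terms of $X$ are bounded by Eq. (S7). The others are bounded by Eq. (S8) and by Eq. (6) at scale $r$ with no restriction on the coupling. Together they give
$$
X\lesssim Y. \tag{S12}
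$$

Divide $\Lambda$ into cells $K$ using a grid of spacing $\ell$. For $W\subset\Lambda$ put $\|W\|^2=\sum_K|W\cap K|^2$, the number of ordered pairs of $W$ that share a cell.

*Step 1: removing exceptional configurations.* Let $\mathcal R$ be the set of soft configurations such that $|U|\le s$, $|U\cap K|\le s'$ for every cell, and $|b_x|\le\Delta^2/\varepsilon$ for every $x\in U$. Write $\langle\cdot\rangle_{\mathcal R}$ for the measure restricted to $\mathcal R$.

By Eqs. (S7) and (5) and Markov's inequality, the configurations violating one of the first two conditions have measure $\lesssim r^{D-k\zeta}$ for every $k$. Those violating the third have measure at most $|\Lambda|\,\varphi(\Delta^2r^{\theta-\kappa})$. The complement of $\mathcal R$ therefore has measure smaller than any power of $1/r$.

Two spins at distance at most $\ell$ lie in the same cell or in neighboring cells. So $U$ contains at most $3^D\|U\|^2$ such ordered pairs. Since $|U|\,\|U\|^2\le|\Lambda|^3$, Eq. (8) gives
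$$
\big\langle|U|\,\|U\|^2\big\rangle_{\mathcal R}\gtrsim Y\ell^{D_f}. \tag{S13}
$$

*Step 2: $\Gamma$ is large.* Let $W_1=\{x\in U:|O(x)|<m\}$ and $W_2=\{x\in U:|I(x)|<m\}$, so that $U=W_1\cup W_2\cup\Gamma$. Let $N_{\rm weak}$ count the ordered pairs of distinct spins of $U$ that share a cell and have $|J^{\rm eff}|\le\varepsilon/2$.

Consider a pair $x,z\in W_1$ in the same cell. Either $z\in O(x)$, or $x\in O(z)$, or both $e(x,z)$ and $e(z,x)$ are at most $\varepsilon$. In the last case the pair is counted by $N_{\rm weak}$, by Eq. (S9). The same argument applies to $W_2$ with $I$ in place of $O$. Hence
$$
\|W_i\|^2\le2m|U|+N_{\rm weak},\qquad i=1,2 .
$$
On $\mathcal R$ we also have $\|\Gamma\|^2\le s'|\Gamma|$. It follows that
$$
\|U\|^2\le3\big(\|W_1\|^2+\|W_2\|^2+\|\Gamma\|^2\big)\le12m|U|+6N_{\rm weak}+3s'|\Gamma|.
$$
Multiplying by $|U|$ and integrating over $\mathcal R$, we find
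$$
\big\langle|U|\,\|U\|^2\big\rangle_{\mathcal R}\le12mX+6s\langle N_{\rm weak}\rangle+3s'\langle|U||\Gamma|\rangle_{\mathcal R}. \tag{S14}
$$

The first term on the right is $\lesssim Y\ell^{D_f}r^{-\zeta}$. For the second, Eqs. (S8) and (6) give
$$
s\langle N_{\rm weak}\rangle\lesssim r^{D_f+\zeta}\,r^D\ell^a(\varepsilon\ell^\theta)^{p_1}\lesssim Y\ell^{D_f}\,r^{\zeta+p_1\kappa-\delta\omega},
$$
and $\zeta+p_1\kappa-\delta\omega<0$. Both terms are smaller than the lower bound (S13) by a power of $r$. Therefore $\langle|U||\Gamma|\rangle_{\mathcal R}\gtrsim Yr^{-\zeta}$. The Cauchy–Schwarz inequality and Eq. (S12) now give
$$
\langle|\Gamma|^2\rangle_{\mathcal R}\ge\frac{\langle|U||\Gamma|\rangle_{\mathcal R}^2}{X}\gtrsim Yr^{-2\zeta}. \tag{S15}
$$

*Step 3: most pairs of $\Gamma$ can be cut.* If $e(x,y)>\varepsilon$, then either $x=y$ or, by Eq. (S9), $|J^{\rm eff}_{xy}|>\varepsilon/4$. By Eqs. (S7), (S8) and (7), these pairs contribute $\lesssim Y(r^{-a}+r^{-p_2\kappa})$ to the left side of Eq. (S15). This is negligible because $2\zeta<\min\{a,p_2\kappa\}$. Hence
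$$
\langle N_{\rm cut}\rangle_{\mathcal R}\gtrsim Yr^{-2\zeta}. \tag{S16}
$$

*Step 4: conclusion.* For large $r$ we have $\varepsilon\le\Delta$, so Lemma 4 applies. With Eqs. (S12) and (S16) it gives
$$
Yr^{-2\zeta}\lesssim\frac{\varepsilon s^2Y^2}{m^4}.
$$
Comparing powers of $r$, we obtain
$$
D+a\ge2D_f+\theta-4\delta D_f-\kappa-8\zeta .
$$
Since $\kappa,\zeta<\delta$ and $\delta$ is arbitrarily small, Theorem 2 follows. ∎

## V. The scaling bounds at leading order around the Bethe lattice

This section is not needed for the theorems. It checks that the leading-order formulas of the $M$-layer expansion satisfy Eqs. (5)–(8), so that the Corollary excludes the behavior those formulas describe. Constants may depend on $M$.

We treat short-range lattices ($\alpha=2$) and long-range chains ($D=1$, $\alpha=\rho-1$) together. Let $q_L(x)$ be the normalized number of non-backtracking paths of length $L$, with Fourier transform $e^{-L|k|^\alpha}$ at small $k$ [4,7]. Its mass in a ball of radius $\ell$ is at most a constant times $\min\{1,(\ell^\alpha/L)^{D/\alpha}\}$. Let $\tau$ be the distance from the critical point, and take $r\le\xi=\tau^{-1/\alpha}$. Assume first that $D>2\alpha$.

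*Effective couplings.* Summing the Ansatz of Ref. [5] over paths, the density of a nonzero effective coupling $J$ is proportional to
$$
\int_1^\infty dL\ L^2e^{-(\tau+c|J|)L}\,q_L(x-y),
$$
with $c>0$. This is Eq. (6) of Ref. [6] in real space.

For $0<p_1\le2$ we have $L^2\int_0^\varepsilon Je^{-cJL}dJ\le C\min\{1,(\varepsilon L)^{p_1}\}$. The left side of our Eq. (6) is therefore bounded by a constant times
$$
\int_0^\infty dL\,\min\{1,(\varepsilon L)^{p_1}\}\,\min\{1,(\ell^\alpha/L)^{D/\alpha}\}\le C\ell^\alpha\min\{1,(\varepsilon\ell^\alpha)^{p_1}\},
$$
provided $p_1<D/\alpha-1$. Since $D>2\alpha$, some $p_1>1$ is allowed.

Similarly $L^2\int_\varepsilon^\infty Je^{-cJL}dJ\le Ce^{-c\varepsilon L/2}$, so the left side of Eq. (7) is at most $C/\varepsilon$. Equations (6) and (7) thus hold with $a=\theta=\alpha$ and $p_2=1$.

*Avalanches.* At leading order the many-point functions are sums of tree diagrams, as in MF percolation. This is the form behind the susceptibilities $\chi_q\propto\xi^{4q-6}$ of Ref. [6]. The propagator $G=\int_1^\infty dL\,e^{-\tau L}q_L$ is at most $C(1+|x|)^{\alpha-D}$, and it is of this order for $|x|\le\xi$.

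Let $\mu_k(z)$ be the $k$-th moment of the mass of $\mathcal A_z$ in a ball of radius $\ell$ around the origin. Splitting each tree at its first vertex gives
$$
\mu_k\le C_k\,G*\Big(\mathbf 1_{\rm ball}+\sum_{j=1}^{k-1}\mu_j\,\mu_{k-j}\Big).
$$
Put $\psi(z)=\min\{1,(\ell/|z|)^{D-\alpha}\}$. Both $G*\mathbf 1_{\rm ball}$ and $G*\psi^2$ are at most $C\ell^\alpha\psi$, the second because $D>2\alpha$. By induction $\mu_k\le C_k\ell^{(2k-1)\alpha}\psi$, which implies Eq. (5) with $D_f=2\alpha$.

*Three-point function.* At leading order,
$$
P_3(x,y,z)\propto\sum_{x'}G(x-x')\,G(x'-y)\,G(x'-z).
$$
Keep only the terms with $x'\in\Lambda_\ell(x)$. The sums over $x'$, $y$ and $z$ then give at least a constant times $\ell^\alpha\cdot\ell^\alpha\cdot r^\alpha$, which is Eq. (8).

For these exponents Eq. (9) reads $D\ge4\alpha$. The leading-order behavior is therefore impossible for $2\alpha<D<4\alpha$.

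For $D\le2\alpha$ it fails for a simpler reason. At fixed $x$ and $y$ the tree formula gives
$$
\frac{\sum_zP_3(x,y,z)}{\sum_zP_2(x,z)}\propto(G*G)(x-y),
$$
which diverges as $\xi\to\infty$. The exact ratio is at most one, because $P_3(x,y,z)\le P_2(x,z)$.

The leading-order behavior is thus excluded in the whole range $D<8$ for short-range lattices, and for $\rho>5/4$ in long-range chains.
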